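# A short proof of the Loehr–Remmel bijection theorem in the $n\times kn$ grid

Claude

*Autonomous unpublished manuscript*

**Abstract.** D'Adderio and Sgubin proved that the Loehr–Remmel map is a bijection of $(n,kn)$-parking functions sending $(\mathsf{dinv},\mathsf{area})$ to $(\mathsf{area},\mathsf{pmaj})$. We give a short, self-contained proof for all $n$ and $k$. We encode each row of a parking function by one integer. A counting identity shows that these integers are the times at which the $\mathsf{pmaj}$ algorithm, run on the image, first writes each label. The same identity gives injectivity. We also give short proofs of the accompanying results on descents and sandpiles.

## 1. Introduction

**Previous results.** Building on work of Haglund and Loehr [HL], Loehr and Remmel [LR] defined $\mathsf{pmaj}$ for $k=1$ and found a bijection sending $(\mathsf{dinv},\mathsf{area})$ to $(\mathsf{area},\mathsf{pmaj})$. They extended the bijection to all $k$, but there they defined $\mathsf{pmaj}$ only through a bijection. D'Adderio and Sgubin described the map directly, first for $k=1$ [DS1] and then for all $k$ [DS2]. In [DS2] they also defined $\mathsf{pmaj}$ directly for all $k$, proved Theorem 1 below, and extended the sandpile interpretation of [DDILLV].

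The proof in [DS2, §§3–6] is the only earlier proof of Theorem 1, with these direct definitions and for all $k$, that I know. It has four stages:

1. Construct a second map by repeated insertion into lattice paths.
2. Show that this map is well defined by counting inversions at every insertion point. This takes two case analyses, based on two tables and left to the reader.
3. Compare two orders on the labels to show that the maps are mutually inverse.
4. Deduce the statement about $\mathsf{pmaj}$.

The closely related Pak–Stanley labelling has several proofs of bijectivity; see [GMV, Maz, MTW]. As far as I know, they do not address $\mathsf{pmaj}$ for $k>1$.

**What is new.** The statements are those of [DS2], and the contribution is a simpler proof. Identity (5) below lets us compute the $\mathsf{pmaj}$ word of the image directly, by an induction of a few lines. Injectivity then amounts to recovering the order of a list of integers. We need no second map, no tables of cases, and no count of the inversions created by an insertion. For sandpiles, two cases replace the auxiliary graph and the case analysis of [DS2, §10].

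Several ingredients are borrowed:

- Pairwise formulas for $\mathsf{dinv}$ like the one in Step 1 go back to [LR, HHLRU].
- Packing a level and a label into one integer is familiar from affine permutations [GMV].
- The cyclic scan of the labels comes from the toppling algorithms of [DDILLV, DS2].
- Step 4 is a form of the insertion idea of [HL, LR].

No result of these papers is assumed in Sections 2–5. Only the symmetric function corollary in Section 6 quotes outside theorems, the same two that [DS2] uses for it.

## 2. Definitions and statement

Fix $n,k\ge1$. Write $[n]=\{1,\dots,n\}$, and let $\chi(P)$ be $1$ if $P$ holds and $0$ otherwise.

**Parking functions.** The *level* of a point $(x,y)$ is $ky-x$. An element $D$ of $\mathsf{PF}=\mathsf{PF}_{n,kn}$ is a path of north and east steps from $(0,0)$ to $(kn,n)$ that stays at nonnegative levels. Its north steps are labelled bijectively by $[n]$, increasing up each column.

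Number the rows from the bottom. The north step in row $i$ has label $\ell_i$ and goes from level $a_i$ to level $a_i+k$. It lies in column $f_D(\ell_i)=k(i-1)-a_i+1$. Thus

$$\mathsf{area}(D):=\sum_i a_i=k\binom n2-\sum_{v}\bigl(f_D(v)-1\bigr).\tag{1}$$

The *row word* $w_{\rm row}(D)=\ell_1\cdots\ell_n$ lists the labels by increasing $f_D$, with ties in increasing order. So $D\mapsto f_D$ identifies $\mathsf{PF}$ with the functions $f:[n]\to\mathbb Z_{>0}$ such that, for some ordering $v_1,\dots,v_n$ of $[n]$,

$$f(v_m)\le k(m-1)+1\quad\text{for all }m.\tag{P}$$

**The statistic dinv.** An east step has *height* $h$ if it goes from level $h+1$ to level $h$. It *belongs* to the row of the last preceding north step that crosses the strip between these levels. Rows $j<i$ have the following *inversions*:

- **(T)** one if $\ell_j<\ell_i$ and $a_i-k<a_j\le a_i$, or if $\ell_j>\ell_i$ and $a_i<a_j\le a_i+k$;
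- **(C)** one for each east step that belongs to row $j$, precedes the north step of row $i$, and has height $h$ with $a_i<h<a_i+k$.

The total number of inversions is $\mathsf{dinv}(D)$. These are the temporary inversions and the corrections of [DS2], with their "shadows" written in terms of levels. In (T), [DS2] also requires distinct columns. This is automatic, since rows $j<i$ in one column have $a_j\le a_i-k$.

**The map.** Read the rows by increasing $a_i$, breaking ties by increasing $i$. The labels in this order form the word $w_{\rm diag}(D)$. Suppose row $i$ is the $m$-th row read and has $d_i$ inversions with the rows read before it. Define $\phi(D)$ by

$$f_{\phi(D)}(\ell_i)=c_i+1,\qquad c_i:=k(m-1)-d_i.$$

**The statistic pmaj.** Given $f=f_D$, write a word of length $kn$ as follows. A label $v$ is *available* if at least $f(v)-1$ letters have been written and $v$ has been written fewer than $k$ times. By (P), some label is available until the word is complete. The next letter is the largest available label smaller than the previous letter. If there is no such label, or no previous letter, it is the largest available label.

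Let $p_v(D)$ be the number of weak ascents up to the first occurrence of $v$. Then $\mathsf{pmaj}(D)=\sum_v p_v(D)$.

The same word is produced by the **clock** of $f$:

> At time $\tau=0,1,2,\dots$, visit the label $v\equiv-\tau\pmod n$, and write it if it is available.

The clock visits $n,n-1,\dots,1$ in each of the rounds $0,1,2,\dots$. The first letter is written in round $0$, and consecutive letters are written at most $n$ time units apart. So the round goes up by one at each weak ascent and is otherwise unchanged. Hence *$p_v$ is the round in which $v$ is first written.*

**Theorem 1** ([DS2, Theorem 3.4]). *The map $\phi$ is a well-defined bijection $\mathsf{PF}\to\mathsf{PF}$, and*

$$\mathsf{area}(\phi(D))=\mathsf{dinv}(D),\qquad \mathsf{pmaj}(\phi(D))=\mathsf{area}(D).$$

*More precisely, $p_{\ell_i}(\phi(D))=a_i$ for every row $i$ of $D$.*

## 3. Proof of Theorem 1

### Step 1. A formula for $\phi$

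Put

$$e_{ij}=a_i-a_j+\chi(\ell_j>\ell_i)-\chi(j>i).$$

Then $e_{ji}=-e_{ij}$, and $e_{ij}\ge0$ if row $j$ is read before row $i$.

Let $I_j=\{a_j,\dots,a_j+k-1\}$. The path crosses each strip alternately upwards and downwards. So exactly one east step of each height $h\in I_j$ belongs to row $j$, and it precedes every later north step crossing the same strip.

For $j<i$, rule (C) therefore counts the elements of $I_j$ among $a_i+1,\dots,a_i+k-1$. Rule (T) tests one more integer for membership in $I_j$: it tests $a_i$ if $\ell_j<\ell_i$, and $a_i+k$ if $\ell_j>\ell_i$. The $k$ integers tested form the interval $I_j+e_{ij}$. So the two rows have $k-\min(k,|e_{ij}|)$ inversions.

Writing $\kappa(e)=\min(k,\max(0,e))$, we get

$$c_i=\sum_{j\text{ read before }i}\min(k,e_{ij})=\sum_{j=1}^n\kappa(e_{ij}).\tag{2}$$

In particular $0\le c_i\le k(m-1)$ for the $m$-th row read, so $\phi(D)\in\mathsf{PF}$ by (P). By (1),

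$$\mathsf{area}(\phi(D))=k\binom n2-\sum_i c_i=\sum_i d_i=\mathsf{dinv}(D).$$

### Step 2. Rows as times

Let

$$s_i=na_i+n-\ell_i,$$

the time at which the clock visits $\ell_i$ in round $a_i$. The list $s=(s_1,\dots,s_n)$ determines $D$, and its entries are distinct modulo $n$. Call the interval $[s_i-kn,\,s_i)$ the *window* of $s_i$. Let $r_i$ be the number of entries to the left of $s_i$ that lie in its window.

We have $s_{j+1}\le s_j+kn$, because either $a_{j+1}<a_j+k$, or $a_{j+1}=a_j+k$ and $\ell_{j+1}>\ell_j$. If $s_j$ is the nearest smaller entry to the left of $s_i$, then $s_i\le s_{j+1}\le s_j+kn$. Thus:

$$\textit{the nearest smaller entry to the left of }s_i\textit{, if any, lies in its window.}\tag{3}$$

Since $s_1<n$, it follows that $r_i\ge1$ whenever $s_i\ge n$.

Call $s_j,\,s_j+n,\dots,s_j+(k-1)n$ the *ticks* of row $j$. Let $N_j(\tau)$ be the number of them that are less than $\tau$, and let $N=\sum_jN_j$. We have $s_j+hn<s_i$ exactly when $h<a_i-a_j+\chi(\ell_j>\ell_i)$. So (2) reads

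$$c_i=\sum_{j\le i}N_j(s_i)+\sum_{j>i}N_j(s_i-n).\tag{4}$$

The difference $N_j(s_i)-N_j(s_i-n)$ is $1$ if $s_j$ lies in the window of $s_i$, and $0$ otherwise. Hence

$$\boxed{\,N(s_i-n)+r_i=c_i\le N(s_i).\,}\tag{5}$$

### Step 3. The clock of $\phi(D)$ writes exactly at the ticks

Suppose this holds before time $\tau$, so that $N(\tau)$ letters have been written. Let $\ell_i$ be the label visited at time $\tau$, so $\tau\equiv s_i\pmod n$.

- If $\tau<s_i$, then $0\le\tau\le s_i-n$. So $r_i\ge1$, and (5) gives $N(\tau)<c_i$. The label is not available.
- If $\tau\ge s_i$, then (5) gives $N(\tau)\ge c_i$. The label is written unless it has already been written $k$ times, that is, unless $\tau\ge s_i+kn$.

This completes the induction. So $\ell_i$ is first written at time $s_i$, which is in round $a_i$. Therefore $p_{\ell_i}(\phi(D))=a_i$ and $\mathsf{pmaj}(\phi(D))=\mathsf{area}(D)$.

### Step 4. Injectivity

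By Step 3, $\phi(D)$ determines the set of entries of $s$, and hence the function $N$. By (5), it also determines the number $r_i$ attached to each entry.

To recover the order of the entries, insert them from smallest to largest. When $s_i$ is inserted, every entry in its window is already present. By (3), its left neighbour at that stage, if it has one, lies in its window. So $s_i$ must go first if $r_i=0$. Otherwise it must go immediately after the $r_i$-th entry from the left that lies in its window.

Thus $\phi(D)$ determines $s$, and hence $D$. Since $\mathsf{PF}$ is finite, $\phi$ is a bijection, and this procedure is its inverse. ∎

**Example.** The running example of [DS2] has $n=7$ and $k=3$.

| row $i$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|
| $\ell_i$ | 2 | 4 | 6 | 7 | 1 | 5 | 3 |
| $a_i$ | 0 | 3 | 3 | 5 | 1 | 0 | 2 |
| $s_i$ | 5 | 24 | 22 | 35 | 13 | 2 | 18 |
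| $N(s_i-7)$ | 0 | 6 | 5 | 13 | 2 | 0 | 3 |
| $r_i$ | 0 | 1 | 1 | 2 | 1 | 0 | 3 |
| $c_i$ | 0 | 7 | 6 | 15 | 3 | 0 | 6 |

Sorting the 21 ticks and reading their labels gives the $\mathsf{pmaj}$ word of $\phi(D)$:

$$52\,|\,521\,|\,5321\,|\,6431\,|\,643\,|\,764\,|\,7\,|\,7.$$

The remaining sections prove the other main results of [DS2].

## 4. Descents

For a permutation $w$ of $[n]$, let $A(w)=\{v\in[n-1]: v\text{ precedes }v+1\text{ in }w\}$.

**Proposition 2** ([DS2, Lemma 7.3]). $A(w_{\rm row}(\phi(D)))=A(w_{\rm diag}(D))$.

*Proof.* Suppose $|\ell_i-\ell_{i'}|=1$ and row $i$ is read before row $i'$. For every other row $j$,

$$\chi(\ell_j>\ell_i)=\chi(\ell_j>\ell_{i'})\quad\text{and}\quad a_i-\chi(j>i)\le a_{i'}-\chi(j>i'),$$

so $e_{ij}\le e_{i'j}$. Also $e_{ii'}\le0$ and $e_{i'i}\ge\chi(\ell_i>\ell_{i'})$. Now (2) gives $c_{i'}\ge c_i+\chi(\ell_i>\ell_{i'})$. This says that $\ell_i$ precedes $\ell_{i'}$ in $w_{\rm row}(\phi(D))$. ∎

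## 5. Sandpiles

Let $\mu,\nu$ be compositions with $|\mu|+|\nu|=n$. Cut $1,\dots,n$ into consecutive intervals: first the *$\nu$-blocks*, of sizes $\nu_1,\nu_2,\dots$, and then the *$\mu$-blocks*, of sizes $\dots,\mu_2,\mu_1$. Call distinct elements of one $\nu$-block *mates*.

The set $\mathsf{PF}(\mu;\nu)$ consists of the parking functions whose row word lists each $\mu$-block increasingly and each $\nu$-block decreasingly. Equivalently,

$$f\text{ is weakly increasing on each }\mu\text{-block and strictly decreasing on each }\nu\text{-block.}\tag{S}$$

The graph $G^{(k)}_{\mu,\nu}$ has vertex set $\{0\}\cup[n]$. The sink $0$ is joined to every other vertex by one edge. Distinct $v,w\in[n]$ are joined by $k-1$ edges if they are mates, and by $k$ edges otherwise. Write $\epsilon(v,w)$ for the edge multiplicity.

A configuration of grains $z:[n]\to\mathbb Z$ is *sorted* if it is weakly decreasing on each $\mu$-block and weakly increasing on each $\nu$-block. It is *recurrent* if $0\le z(v)<\deg v$ for all $v$ and, after the sink topples, all other vertices can topple in some order $v_1,\dots,v_n$. The last condition says

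$$z(v_m)+1+\sum_{j<m}\epsilon(v_j,v_m)\ge\deg v_m\quad\text{for all }m.\tag{R}$$

The statistic $\mathsf{level}(z)$ is $\sum_v z(v)$ minus the number of edges not incident to the sink.

To define $\mathsf{delay}(z)$, topple the sink, which adds one grain to every other vertex. Then visit $n,\dots,1$ in rounds $0,1,2,\dots$. A vertex $v$ *starts* at the first visit at which it is unstable, meaning that it holds at least $\deg v$ grains. At that visit and at its next $k-1$ visits it makes a *release*. The $h$-th release sends one grain to each $w$ with $\epsilon(v,w)\ge k+1-h$, so the $k$ releases make up one toppling. The delay is the sum of the rounds in which the vertices start.

Let $u(v)$ and $b(v)$ be the numbers of mates of $v$ that are larger and smaller than $v$, respectively. Then $\deg v=k(n-1)+1-u(v)-b(v)$. The map $\Gamma:z\mapsto f$ of [DS2] is

$$f(v)=k(n-1)+1-z(v)-b(v)=\deg v-z(v)+u(v).\tag{6}$$

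**Theorem 3** ([DS2, Theorem 11.5]). *The map $\Gamma$ is a bijection from the set $\mathsf{SortRec}_k(\mu;\nu)$ of sorted recurrent configurations onto $\mathsf{PF}(\mu;\nu)$. It sends $(\mathsf{level},\mathsf{delay})$ to $(\mathsf{area},\mathsf{pmaj})$.*

*Proof.* Formula (6) is a bijection of $\mathbb Z^n$, and $z$ is sorted exactly when $f$ satisfies (S). In that case the bounds $0\le z(v)<\deg v$ for all $v$ are equivalent to $1\le f(v)\le k(n-1)+1$ for all $v$. This is immediate on $\mu$-blocks. On a $\nu$-block it suffices, by monotonicity, to compare $z\ge0$ with $f\le k(n-1)+1$ at the smallest vertex, where $b=0$, and $z<\deg$ with $f\ge1$ at the largest, where $u=0$.

Recurrent configurations and parking functions satisfy these respective bounds. So assume (S) and the bounds, and run the clock of $f$. Its definition does not require (P).

*Claim: releases occur exactly when the clock writes, and mates start in decreasing order.*

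We use induction on time. After first acting at a vertex, both processes act at its next $k-1$ visits and never again. So consider a visit to a vertex $v$ that has not started, after $M$ releases in total. Each release has given $v$ one grain, except for the first releases of its mates.

- Suppose $v+1$ is a mate that has not started. Both processes have just skipped $v+1$. The two vertices have equal degrees and have received equally many grains. Since $z(v)\le z(v+1)$ and $f(v)>f(v+1)$, both processes also skip $v$.
- Otherwise, the mates of $v$ that have started are exactly the $u(v)$ larger ones. By (6), $v$ holds $z(v)+1+M-u(v)=\deg v+M+1-f(v)$ grains. So $v$ is unstable exactly when it is available.

This proves the claim.

Next, each of (R) and (P) is equivalent to the statement that every vertex starts. If every vertex starts, order the vertices by starting time. Before $v_m$ starts, only $v_1,\dots,v_{m-1}$ have released, each at most $k$ times. This gives both (R) and (P).

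Conversely, take an ordering satisfying (R) or (P), and suppose $v_m$ is its first vertex that never starts. Eventually $v_1,\dots,v_{m-1}$ finish their releases. Then $v_m$ is unstable by (R), or available by (P). In either case it starts, a contradiction.

So $\Gamma$ is the stated bijection, and the claim gives $\mathsf{delay}(z)=\mathsf{pmaj}(f)$. Finally, there are $k\binom n2-\sum_v b(v)$ edges not incident to the sink. By (1) and (6),

$$\mathsf{area}(f)=\sum_v z(v)+\sum_v b(v)-k\binom n2=\mathsf{level}(z).\qquad∎$$

## 6. The formulas for $\nabla^k e_n$

For $A\subseteq[n-1]$, let $L_{n,A}$ be the sum of $x_{i_1}\cdots x_{i_n}$ over all $i_1\le\dots\le i_n$ with $i_j<i_{j+1}$ for $j\in A$. We quote two results.

**(a)** Mellit's theorem [Mel], conjectured in [HHLRU], states that

$$\nabla^ke_n=\sum_{D\in\mathsf{PF}}q^{\mathsf{dinv}(D)}t^{\mathsf{area}(D)}L_{n,A(w_{\rm diag}(D))}.$$

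**(b)** The superization rule [Hag, Chapter 6] applies to any symmetric function $F=\sum_A\alpha_AL_{n,A}$. It states that $\langle F,e_\mu h_\nu\rangle$ is the sum of the $\alpha_A$ over the sets $A$ that contain $v$ whenever $v,v+1$ share a $\mu$-block, and omit $v$ whenever they share a $\nu$-block.

**Corollary 4** ([DS2, Corollaries 7.2, 7.4 and 11.7]). *We have*

$$\nabla^ke_n=\sum_{D\in\mathsf{PF}}q^{\mathsf{area}(D)}t^{\mathsf{pmaj}(D)}L_{n,A(w_{\rm row}(D))}$$

*and*

$$\langle\nabla^ke_n,e_\mu h_\nu\rangle=\sum_{D\in\mathsf{PF}(\mu;\nu)}q^{\mathsf{area}(D)}t^{\mathsf{pmaj}(D)}=\sum_{z\in\mathsf{SortRec}_k(\mu;\nu)}q^{\mathsf{level}(z)}t^{\mathsf{delay}(z)}.$$

*Proof.* Apply Theorem 1 and Proposition 2 to (a). Then use (b) and Theorem 3. ∎

**Remark on conventions.** In [DS2] the two quasisymmetric expansions are printed with $\operatorname{Des}(w^{-1})$, the complement of $A(w)$. With the reading orders used there and here, that choice gives $\omega\nabla^ke_n$. For example, at $n=2$ and $k=1$ it gives $(q+t)h_2+e_2$, whereas $\nabla e_2=h_2+(q+t)e_2$. Proposition 2 transfers either version.
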